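\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}[1]{\bigskip\noindent\textbf{(#1)}}

\title{The Casas-Alvero conjecture for polynomials with rational roots, in a positive proportion of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove the Casas-Alvero conjecture for polynomials with rational roots in more than one fifth of all degrees, including the three smallest open degrees $20$, $24$ and $28$. More generally, for each $D$ we find a set of degrees of positive lower density in which the conjecture holds for all polynomials whose roots are algebraic of degree at most $D$. Both results come from an obstruction to the splitting of a counterexample over a given $p$-adic field, which applies at primes where the conjecture fails modulo $p$. In the opposite direction, we show that the conjecture becomes false if the multiplicities of the roots may be real numbers, already for five real roots.
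\end{abstract}

\tableofcontents

\section{Introduction and overview}\label{intro}

\noindent\textbf{(\ref{intro}.1)} The following problem arose from Casas-Alvero's work on polar germs of plane curves \cite{CA}.

\begin{conj}[Casas-Alvero]\label{conj}
A polynomial of degree $d>0$ over a field of characteristic $0$ that shares a root with each of its derivatives of order $1,\dots,d-1$ has only one distinct root.
\end{conj}

\noindent Following Castryck, Laterveer and Ouna\"ies \cite{CLO}, we call a counterexample a \emph{CA-polynomial}.

\pp{\ref{intro}.2} Graf von Bothmer, Labs, Schicho and van de Woestijne \cite{GLSW} proved the conjecture in degree $np^k$ whenever the prime $p$ is not \emph{bad} for $n$, that is, whenever the analogous statement for Hasse derivatives holds in degree $n$ over $\overline{\mathbb{F}}_p$. The bad primes have been listed for $n\le 7$ \cite{DD,CS,CLO}, and degree $12$ was settled by a large computation in \cite{CLO}. The general bound on bad primes from \cite{SS} gives further degrees $np^k$, but only with $p$ enormous compared to $n$. These degrees are sparse, and the first ones missing are $20$, $24$ and $28$. In arbitrary degree there are bounds on the dimension of the locus of counterexamples \cite{Gh1,GSS}, lower bounds on their number of roots \cite{CLO} and of terms \cite{Ma}, and a proof that is conditional on an unproved analytic hypothesis \cite{Gh2}.

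Little more is known if the roots are assumed to be rational. The closest earlier result is \cite[(3.7)]{CLO}: in degree $p+1$, the roots of a CA-polynomial cannot all lie in $\Q$, or in a number field unramified at $p$. We know of no earlier result that covers a positive proportion of the degrees, even for rational roots.

\pp{\ref{intro}.3} Our first theorem does so. Throughout, $d\bmod q$ denotes the least non-negative residue, and the digit of $d$ in \emph{position} $u$ is the coefficient of $p^u$ in its expansion in base $p$.

\begin{thm}\label{rational}
Let $d$ be a positive multiple of $4$. Suppose that
\begin{equation}\label{binary}
w-u<2^u-(d\bmod 2^u)
\end{equation}
whenever $u<w$ are the positions of two successive ones in the binary expansion of $d$. Then Conjecture~\ref{conj} holds for all polynomials of degree $d$ whose roots lie in $\Q_2$, and in particular for those with rational roots.

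For every $X>0$, at most $X/30$ of the multiples of $4$ up to $X$ violate the hypothesis. So the degrees that are covered have lower density at least $13/60$.
\end{thm}

\noindent It follows that the conjecture holds for polynomials with rational roots in every degree below $132$ that is divisible by $4$, and in every degree $n2^k$ with $n$ odd, $k\ge2$ and $2^k>\log_2 n$; see \textbf{(\ref{count}.2)}.

\pp{\ref{intro}.4} Rationality can be weakened a lot.

\begin{thm}\label{bounded}
Let $D\geq 1$. Every arithmetic progression contains a set of degrees, of positive lower density, in which Conjecture~\ref{conj} holds for all polynomials whose roots are algebraic numbers of degree at most $D$.
\end{thm}

\noindent Nothing is assumed about the heights of the roots, or about the degree of the field that they generate together. For instance, in these degrees a counterexample in $\Q[x]$ must have an irreducible factor of degree greater than $D$.

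\pp{\ref{intro}.5} Both theorems follow from a local statement. Let $K$ be a finite extension of $\Q_p$ with ramification index $\varepsilon$, whose residue field has $\rho=p^{\varphi}$ elements. Put $\theta=0$ if $\rho=2$, and $\theta=\varphi$ otherwise. In both cases $\rho-1\le p^\theta$.

\begin{defn}
A positive integer $d$ is \emph{admissible for $K$} if
\begin{itemize}
\item[(A)] $d\equiv p^e \pmod{p^{e+\varphi}}$ for some integer $e\ge\theta$, and
\item[(B)] whenever $u<w$ are the positions of two successive non-zero digits of $d$ in base $p$, one has
\[ p^{u-\theta}-(d\bmod p^{u-\theta})>\varepsilon(\rho-1)(w-u+\theta). \]
\end{itemize}
\end{defn}

\begin{thm}\label{local}
If $d$ is admissible for $K$, then no CA-polynomial of degree $d$ has all its roots in $K$.
\end{thm}

\noindent Condition (B) only forbids runs of zeros that are long compared to $p^{e-\theta}$, so it rarely fails when $e$ is large. For $K=\Q_2$, condition (A) always holds and (B) is (\ref{binary}).

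\pp{\ref{intro}.6} Theorem~\ref{local} cannot be proved by reduction modulo $p$ alone. If $d=A+B$ splits the non-zero digits of $d$ into two groups, then $x^A(x-1)^B$ is a counterexample over $\mathbb{F}_p$ \cite[Proposition~4.1]{GSS}, and its roots lie in $\mathbb{F}_p$. We therefore work modulo higher powers of $p$.

Section~\ref{integrality} recalls the divisibility of the coefficients of a CA-polynomial by binomial coefficients. This is the valuation argument of Draisma and de Jong \cite{DD}, in the form used in \cite[Section~3]{CLO}. The new step is in Section~\ref{split}. If the roots lie in $K$, then two roots with the same residue are at a distance bounded away from $1$. The leading effect of such differences on the coefficients is then a linear recurrence sequence of small order, and a run of highly divisible binomial coefficients forces this sequence to vanish. That determines certain coefficients so precisely that, in Section~\ref{obstruction}, one of the derivatives is left without a root in common with $f$. There is a similarity in spirit with the lemma of Arkhipov and Karatsuba \cite{AK}, by which many congruences for power sums of $p$-adic units force the number of these units to be highly divisible by $p$. We do not use that lemma.

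\medskip
\noindent\emph{Example.} Let $f$ be a CA-polynomial of degree $20$ with roots in $\Q_2$. After an affine change of variable, $f$ is monic with $4$ even and $16$ odd roots in $\mathbb{Z}_2$. Then $f^{(16)}/16!$ is odd at each odd root. From the fact that $8$ divides $\binom{20}{14}$ and $\binom{20}{15}$, our argument deduces that $f^{(16)}/16!$ is $4$ modulo $8$ at each even root. So $f$ and $f^{(16)}$ are coprime.

\pp{\ref{intro}.7} One may ask for an analogue of Theorem~\ref{local} with $K=\mathbb{R}$. The real-rooted case has been studied with the theorems of Rolle and Gauss--Lucas and with Newton's identities \cite{DD,CLO,Ya}, and it is open. In Section~\ref{real} we show that any proof must use that multiplicities are integers. Given distinct points $x_1,\dots,x_r$ with weights $\mu_1,\dots,\mu_r>0$, define $\sigma_k(z)$ by
\begin{equation}\label{weighted}
\prod_{i=1}^r\bigl(1+(x_i-z)t\bigr)^{\mu_i}=\sum_{k\ge0}\sigma_k(z)t^k .
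\end{equation}
For integer weights, Conjecture~\ref{conj} says exactly that $r=1$ if every $\sigma_k$ with $k\ge1$ vanishes at one of the $x_i$; see \textbf{(\ref{integrality}.1)}.

\begin{thm}\label{realthm}
There are five distinct real numbers, with weights $\mu,1,1,1,1$ for some real $\mu$ with $1<\mu<2$, such that every $\sigma_k$ with $k\ge1$ vanishes at one of them.
\end{thm}

\noindent Other extensions of the conjecture beyond polynomials were disproved in \cite{CGM}.

\pp{\ref{intro}.8} We do not prove Conjecture~\ref{conj} itself, and we settle no new degree for arbitrary complex roots. The proof of Theorem~\ref{local} needs a bound on the ramification and on the residue field, and we have no such bound for a general counterexample.

\section{Integrality constraints on counterexamples}\label{integrality}

\noindent\textbf{(\ref{integrality}.1)} Let $f=(x-x_1)\cdots(x-x_d)$ be a polynomial over a field of characteristic $0$, the roots being repeated according to multiplicity. Put
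\[ E_z(t)=\prod_{i=1}^d\bigl(1+(x_i-z)t\bigr)=\sum_{k=0}^d\sigma_k(z)t^k,\qquad a_k(z)=\sigma_k(z)\Big/\binom dk. \]
Taylor's formula gives $f^{(d-k)}(z)=(-1)^k(d-k)!\,\sigma_k(z)$. So the hypothesis of Conjecture~\ref{conj} says that for each $k=1,\dots,d$ there is a root $z_k$ of $f$ with
\begin{equation}\label{witness}
\sigma_k(z_k)=0.
\end{equation}
(For $k=d$ any root will do.) Writing $x_i-z'=(x_i-z)+(z-z')$ and using $\binom di\binom{d-i}{k-i}=\binom dk\binom ki$, we obtain
\begin{equation}\label{translate}
a_k(z')=\sum_{i=0}^k\binom ki a_i(z)\,(z-z')^{k-i}.
\end{equation}

\pp{\ref{integrality}.2} Let $K$ be as in \textbf{(\ref{intro}.5)}, with ring of integers $\OO$ and maximal ideal $\m$. A bar denotes reduction modulo $\m$. The valuation $v$ is normalized by $v(p)=1$, so that $v(y)\ge1/\varepsilon$ for all $y\in\m$.

From here to the end of Section~\ref{obstruction}, $f$ is a monic CA-polynomial of degree $d$ with all its roots in $K$. An affine change of variable over $K$ preserves these properties, up to a constant factor. We move one root to $0$ and then divide all roots by one of minimal valuation. So we may and do assume that \emph{all roots lie in $\OO$, and $0$ and $1$ are among them.}

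\begin{lem}\label{integral}
For all $z\in\OO$ and $0\le k\le d$ we have $a_k(z)\in\OO$.
\end{lem}

\noindent\textsc{Proof:} We have $a_0(z)=1$. For $k\ge1$, equations (\ref{witness}) and (\ref{translate}) give
\[ a_k(z)=-\sum_{i<k}\binom ki a_i(z)(z-z_k)^{k-i}, \]
and the claim follows by induction on $k$. \hfill$\blacksquare$

\pp{\ref{integrality}.3} We use Kummer's theorem in the following form: for $0\le k\le n$,
\begin{equation}\label{kummer}
v\binom nk=\#\{\,l\ge1 \mid (k\bmod p^l)>(n\bmod p^l)\,\}.
\end{equation}
In particular, $\binom nk$ is prime to $p$ if and only if no digit of $k$ exceeds the corresponding digit of $n$.

Group the roots of $f$ according to their residues modulo $\m$, and call these groups \emph{clusters}. The size of a cluster is counted with multiplicities. There are at least $2$ and at most $\rho$ clusters.

\begin{lem}\label{clusters}
Suppose that $d\equiv p^e\pmod{p^{e+\varphi}}$. Then the clusters can be numbered $C_0,C_1,\dots,C_r$ in such a way that, for some $w>e$,
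\begin{equation}\label{sizes}
\#C_\nu=m_\nu p^w\qquad(\nu=1,\dots,r),
\end{equation}
where the integers $m_\nu$ are not all divisible by $p$. Moreover, the digit of $d$ in position $w$ is non-zero.
\end{lem}

\noindent\textsc{Proof:} Let $z$ belong to a cluster of size $M$. Exactly $d-M$ of the differences $x_i-z$ are units, so $\sigma_{d-M}(z)$ is a unit. By Lemma~\ref{integral}, $\binom dM$ is prime to $p$. Hence no digit of $M$ exceeds the corresponding digit of $d$, and $M$ is $0$ or $p^e$ modulo $p^{e+\varphi}$.

The sizes add up to $d$, so the number of clusters of the second kind is $1$ modulo $p^\varphi$. This number is at most $\rho=p^\varphi$, so it equals $1$. Call that cluster $C_0$, and let $p^w$ be the largest power of $p$ that divides the sizes of all the others. Then $w\ge e+\varphi$. One of these sizes has a non-zero digit in position $w$, and therefore so has $d$. \hfill$\blacksquare$

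\section{Additional constraints for roots in a $p$-adic field}\label{split}

\noindent\textbf{(\ref{split}.1)} In this section we assume (\ref{sizes}) and write $Q=p^w$. Note that $Q<d$. Fix a root $z\in C_0$. Put $\delta_0=0$, and for $\nu=1,\dots,r$ choose $\delta_\nu$ such that $z+\delta_\nu\in C_\nu$. The residues $\bar\delta_0,\dots,\bar\delta_r$ are distinct, and they depend neither on $z$ nor on the other choices. Our aim is the following congruence.

\begin{prop}\label{key}
Let $0\le s<w$, put $q=p^s$ and $G=w-s$, and suppose that
\begin{equation}\label{room}
q-(d\bmod q)>\varepsilon rG.
\end{equation}
Then for every $z\in C_0$ and every multiple $k$ of $q$ with $0<k<Q$, the element $k\sigma_k(z)/Q$ lies in $\OO$ and satisfies
\[ \frac{k\,\sigma_k(z)}{Q}\equiv-\sum_{\nu=1}^r m_\nu(-\delta_\nu)^k \pmod{\m}. \]
\end{prop}

\pp{\ref{split}.2} We first collapse each cluster to a point. Put
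\[ H(t)=\prod_{\nu=1}^r(1+\delta_\nu t)^{m_\nu Q}=\sum_{k\ge0} h_kt^k,\qquad T_\nu=\frac{t}{1+\delta_\nu t}\in\OO[[t]]\quad(\nu=0,\dots,r). \]
Thus $T_0=t$.

\begin{lem}\label{model}
We have $v(h_k)\ge w-v(k)$ for all $k\ge1$. For $0<k<Q$ we have $h_k\in\m$ and
\[ \frac{kh_k}{Q}\equiv-\sum_{\nu=1}^r m_\nu(-\delta_\nu)^k\pmod{\m}. \]
\end{lem}

\noindent\textsc{Proof:} Logarithmic differentiation gives $tH'=QH\sum_\nu m_\nu\delta_\nu T_\nu$, that is,
\[ \frac{kh_k}{Q}=-\sum_{i=1}^k h_{k-i}\sum_{\nu=1}^r m_\nu(-\delta_\nu)^i. \]
The right-hand side lies in $\OO$. This proves the inequality, which gives $h_k\in\m$ for $0<k<Q$. For such $k$, only the term $i=k$ is left modulo $\m$. \hfill$\blacksquare$

\pp{\ref{split}.3} Next we expand the quotient $E_z/H$ in partial fractions. This is where the ramification index enters.

\begin{lem}\label{partial}
There are $c_{\nu,i}\in\OO$, almost all zero, with $v(c_{\nu,i})\ge i/\varepsilon$ and
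\[ E_z=H\cdot\Bigl(1+\sum_{\nu=0}^r\sum_{i\ge1}c_{\nu,i}T_\nu^i\Bigr). \]
\end{lem}

\noindent\textsc{Proof:} If $x_j\in C_\nu$, write $\nu(j)=\nu$ and $x_j-z=\delta_\nu+y_j$, so that $y_j\in\m$. Then $1+(x_j-z)t=(1+\delta_\nu t)(1+y_jT_\nu)$, and hence
\[ E_z=H\cdot\prod_{j=1}^d\bigl(1+y_jT_{\nu(j)}\bigr). \]
When the product is expanded, a monomial of degree $l$ in $T_0,\dots,T_r$ gets a coefficient of valuation at least $l/\varepsilon$. Since $1/T_\nu=1/t+\delta_\nu$, we have
\[ T_\nu T_{\nu'}=\frac{T_\nu-T_{\nu'}}{\delta_{\nu'}-\delta_\nu}\qquad(\nu\ne\nu'), \]
and the denominator is a unit. By induction on $l$, every monomial of degree $l\ge1$ is therefore an $\OO$-linear combination of the $T_\nu^i$ with $1\le i\le l$. \hfill$\blacksquare$

\pp{\ref{split}.4} From now on assume the hypotheses of Proposition~\ref{key}. Put $c_{0,0}=1$ and
\[ P=\sum_{i\ge0}c_{0,i}t^i,\qquad S=\sum_{\nu=1}^r\sum_{i\ge1}c_{\nu,i}T_\nu^i, \]
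so that $E_z=HP+HS$. We compute modulo the ideal $p^G\m$, which consists of the elements of valuation greater than $G$.

The coefficient of $t^k$ in $HP$ is $\sum_{i\le k}c_{0,i}h_{k-i}$. If $q$ does not divide $k-i$, then $v(h_{k-i})\ge w-(s-1)>G$ by Lemma~\ref{model}. If $i\ge q$, then $v(c_{0,i})\ge q/\varepsilon>G$ by (\ref{room}). Only the term with $i=k\bmod q$ remains. Writing $[t^k]$ for the coefficient of $t^k$, we conclude that
\begin{equation}\label{oneterm}
\sigma_k(z)\equiv c_{0,i}\,h_{k-i}+[t^k](HS)\pmod{p^G\m},\qquad\text{where } i=k\bmod q.
\end{equation}
The central point is that the last term is negligible.

\begin{lem}\label{polar}
We have $v(c_{\nu,i})>G$ for all $\nu\ge1$ and $i\ge1$.
\end{lem}

\noindent\textsc{Proof:} Put $L=\varepsilon rG$, and consider the indices $k=Q-j$ with $1\le j\le L$. By (\ref{room}) we have $j<q-(d\bmod q)$, and in particular $0<k<Q$. For $s\le l\le w$ we get
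\[ k\bmod p^l\;=\;p^l-j\;>\;p^l-q+(d\bmod q)\;\ge\; d\bmod p^l. \]
Also $s\ge1$, because $q>L\ge1$. So (\ref{kummer}) gives $v\binom dk\ge G+1$, and Lemma~\ref{integral} gives $\sigma_k(z)\in p^G\m$. The first term on the right of (\ref{oneterm}) is $c_{0,q-j}h_{Q-q}$. It lies in $p^G\m$ too, since $q-j\ge1$ and $v(h_{Q-q})\ge w-s=G$. Therefore
\begin{equation}\label{run}
[t^k](HS)\in p^G\m\qquad(Q-L\le k\le Q-1).
\end{equation}

Suppose that the lemma is false. Among the $c_{\nu,i}$ with $\nu\ge1$, let $\gamma$ have minimal valuation, so that $v(\gamma)\le G$. Let $\Sigma=\sum_k b_kt^k$ be the reduction of $S/\gamma$ modulo $\m$. The terms with $i>\varepsilon G$ reduce to zero by Lemma~\ref{partial}. So $\Sigma$ is a non-trivial linear combination of the functions
\[ \Bigl(\frac{t}{1+\bar\delta_\nu t}\Bigr)^i\qquad(1\le\nu\le r,\quad 1\le i\le\varepsilon G). \]
These are linearly independent, as one sees from the places and the orders of their poles. Hence $\Sigma\ne0$.

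The polynomial $B=\prod_{\nu=1}^r(1+\bar\delta_\nu t)^{\varepsilon G}=\sum_{l=0}^LB_lt^l$ has $B_0B_L\neq0$, and $B\Sigma$ is a polynomial of degree at most $L$. Thus
\[ B_0b_k+B_1b_{k-1}+\dots+B_Lb_{k-L}=0\qquad(k>L). \]
By Lemma~\ref{model} we have $\bar H\equiv1$ modulo $t^Q$. As $p^G\m\subset\gamma\m$, relation (\ref{run}) shows that the $L$ consecutive terms $b_{Q-L},\dots,b_{Q-1}$ vanish. Their indices are positive. Running the recurrence forwards and backwards, we find that $b_k=0$ for all $k\ge1$. Since $b_0=0$ as well, we get $\Sigma=0$, a contradiction. \hfill$\blacksquare$

\medskip
\noindent\textsc{Proof of Proposition~\ref{key}:} Let $k$ be a multiple of $q$ with $0<k<Q$. By (\ref{oneterm}) and Lemma~\ref{polar} we have $v(\sigma_k(z)-h_k)>G$. Since $v(k/Q)\ge s-w=-G$, the elements $k\sigma_k(z)/Q$ and $kh_k/Q$ differ by an element of $\m$. Now apply Lemma~\ref{model}. \hfill$\blacksquare$

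\section{The obstruction in admissible degrees}\label{obstruction}

\noindent\textbf{(\ref{obstruction}.1)} We prove Theorem~\ref{local}. Let $d$ be admissible for $K$, and suppose that there is an $f$ as in \textbf{(\ref{integrality}.2)}. By (A), Lemma~\ref{clusters} provides $C_0,\dots,C_r$ and $w>e$. Let $u\ge e$ be the position of the highest non-zero digit of $d$ below position $w$. Put
\[ s=u-\theta,\qquad q=p^s,\qquad G=w-u+\theta. \]
Since $r\le\rho-1$, condition (B) implies (\ref{room}), so Proposition~\ref{key} applies. We will use it for $k=q,2q,\dots,rq$. Note that $rq\le p^\theta q=p^u<Q$.

\begin{lem}\label{near}
If $k$ is a multiple of $q$ with $0<k\le p^u$, then $z_k\in C_0$.
\end{lem}

\noindent\textsc{Proof:} Let $z\in C_0$ and $0<i\le k$. We claim that $\binom kia_i(z)\in\m$.

If $q$ does not divide $i$, then $p$ divides $\binom ki$ by (\ref{kummer}), and $a_i(z)\in\OO$ by Lemma~\ref{integral}. If $q$ divides $i$, then $v(\sigma_i(z))\ge w-v(i)$ by Proposition~\ref{key}. On the other hand, the inequality $(i\bmod p^l)>(d\bmod p^l)$ fails for $l\le v(i)$. It also fails for $l>u$, because then $d\bmod p^l\ge p^u\ge i$. So $v\binom di\le u-v(i)$, and $v(a_i(z))\ge w-u>0$. This proves the claim.

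Now (\ref{translate}) gives $0=a_k(z_k)\equiv(z-z_k)^k$ modulo $\m$. \hfill$\blacksquare$

\pp{\ref{obstruction}.2} For $j=1,\dots,r$, Lemma~\ref{near} allows us to apply Proposition~\ref{key} with $k=jq$ and $z=z_k$. Since $\sigma_k(z_k)=0$, and since the residues $\bar\delta_\nu$ do not depend on $z$, we obtain
\[ \sum_{\nu=1}^r\bar m_\nu\,\bigl(\bar\delta_\nu^{\,q}\bigr)^j=0\qquad(j=1,\dots,r). \]
Raising to the power $q$ is injective on the residue field, so $\bar\delta_1^{\,q},\dots,\bar\delta_r^{\,q}$ are distinct and non-zero. By Vandermonde's determinant all $\bar m_\nu$ vanish. This contradicts Lemma~\ref{clusters}, and Theorem~\ref{local} is proved. \hfill$\blacksquare$

\section{Counting admissible degrees}\label{count}

\noindent\textbf{(\ref{count}.1)} We will use twice that a residue class modulo $M$ has at most $X/M$ elements in the interval $[M,X]$.

\medskip
\noindent\textsc{Proof of Theorem~\ref{rational}:} The first assertion is Theorem~\ref{local} for $K=\Q_2$, where $\varepsilon=\varphi=1$, $\rho=2$ and $\theta=0$.

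Let $d\le X$ be a multiple of $4$ that violates (\ref{binary}) at the positions $u<w$, and put $c=2^u-(d\bmod2^u)$. Then $c$ is a multiple of $4$ with $4\le c\le2^u$, and $w\ge u+c$. It follows that
\[ d\equiv2^{u+1}-c\pmod{2^{u+c}}\qquad\text{and}\qquad d\ge2^{u+c}. \]
So the number of such $d$ is at most $X$ times
\[ \sum_{c=4,8,\dots}\ \sum_{u\,:\,2^u\ge c}2^{-u-c}\;\le\sum_{c=4,8,\dots}\frac{2^{1-c}}{c}\;\le\;\frac1{32}+\frac1{1024}\cdot\frac{16}{15}\;<\;\frac1{30}. \]
Finally, $1/4-1/30=13/60$. \hfill$\blacksquare$

\pp{\ref{count}.2} In this proof $w\ge u+c\ge6$, so the only multiple of $4$ below $132$ that violates (\ref{binary}) is $68=4\cdot17$. In that degree the conjecture is known, because $17$ is not bad for $4$ \cite{DD}. From the list of open degrees in \cite[(6.5)]{CLO}, Theorem~\ref{rational} covers
\[ 20,\ 24,\ 28,\ 36,\ 40,\ 48,\ 56,\ 60,\ 72,\ 80,\ 84,\ 88,\ 100. \]
If $d=n2^k$ with $n$ odd, then the right-hand side of (\ref{binary}) is at least $2^k$, and the left-hand side is at most $\log_2n$. This proves the remaining claim of \textbf{(\ref{intro}.3)}.

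\pp{\ref{count}.3} \textsc{Proof of Theorem~\ref{bounded}:} Let $m$ be the modulus of the progression, and choose a prime $p$ that does not divide $m$. The field $\Q_p$ has only finitely many extensions of degree at most $D$ inside $\overline{\Q}_p$ \cite[Chapter~II, Proposition~14]{Lang}. Let $K$ be their compositum. An embedding $\overline{\Q}\to\overline{\Q}_p$ maps every algebraic number of degree at most $D$ into $K$, and it maps monic CA-polynomials to CA-polynomials. By Theorem~\ref{local}, it is enough to show that the degrees in the progression that are admissible for $K$ have positive lower density.

Put $\kappa=\varepsilon(\rho-1)$ and let $e\ge\theta$. The members of the progression with $d\equiv p^e\pmod{p^{e+\varphi}}$ have density $1/(mp^{e+\varphi})$. Suppose that such a $d\le X$ violates (B) at the positions $u<w$. Put $s=u-\theta$, $G=w-s$ and $c=p^s-(d\bmod p^s)$. Then $c$ is a positive multiple of $p^{e-\theta}$ and $c\le\kappa G$. Hence $G\ge p^{e-\theta}/\kappa$.

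For given $s$ and $G$, the residue of $d$ modulo $p^w=p^{s+G}$ is determined by $c$ and by the digits in the positions $s,\dots,s+\theta$. This leaves at most $\kappa Gp^{\theta+1}$ residue classes, and we have $d\ge p^w$. Summing over $s\ge0$ and over $G$, we see that the number of such $d$ is at most $\eta_eX$, where
\[ \eta_e=2\kappa p^{\theta+1}\sum_{G\ge p^{e-\theta}/\kappa}Gp^{-G}. \]
As $e\to\infty$ we have $p^e\eta_e\to0$. So $\eta_e<1/(mp^{e+\varphi})$ for large $e$, as required. \hfill$\blacksquare$

\section{A counterexample with real multiplicities}\label{real}

\noindent\textbf{(\ref{real}.1)} We prove Theorem~\ref{realthm}. For a real number $N\in[5,6]$ put
\[ b=\frac{5N^2+3}{4N(N-1)},\qquad g(x)=x^4-\binom N2x^2+\binom N3bx+\binom N4(5-4b). \]
Give the point $0$ the weight $\mu=N-4$, and each of the four roots of $g$ the weight $1$. For $z=0$ the left-hand side of (\ref{weighted}) is the polynomial $t^4g(-1/t)$, so $\sigma_k(0)=0$ for all $k\ge5$. For general $z$ it equals $\sum_{j=0}^4\sigma_j(0)t^j(1-zt)^{N-j}$. Expanding, we find that $\sigma_k=(-1)^k\binom NkF_k$ for $k=1,\dots,4$, where
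\[ F_1=z,\quad F_2=z^2-1,\quad F_3=z^3-3z+b,\quad F_4=z^4-6z^2+4bz+5-4b. \]
Thus $\sigma_1(0)=\sigma_2(1)=\sigma_4(1)=0$. Moreover $g(1)=0$, because
\[ 1-\binom N2+5\binom N4=\frac{(N-2)(N-4)(5N^2+3)}{24}=b\left(4\binom N4-\binom N3\right). \]
So only the condition for $k=3$ is left.

\pp{\ref{real}.2} As $N$ goes from $5$ to $6$, the number $b$ decreases from $8/5$ to $61/40$. On the interval $[1.3,1.4]$ the function $3z-z^3$ decreases from $1.703$ to $1.456$. So $F_3$ has a unique root $\tau$ in this interval, and $\tau$ depends continuously on $N$. Dividing $g$ by $x-1$ and using $\tau^3=3\tau-b$, we get
\[ \frac{g(\tau)}{\tau-1}=\tau^2+\left(4-\binom N2\right)\tau+1-\binom N2+\left(\binom N3-1\right)b. \]
For $N=5$ this is $\tau^2-6\tau+5.4\le-0.71$. For $N=6$ it is $\tau^2-11\tau+14.975\ge1.535$. Hence there is an $N$ with $5<N<6$ for which $g(\tau)=\sigma_3(\tau)=0$.

For this $N$ we have
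\[ g(x)=(x-1)(x-\tau)\left(x^2+(1+\tau)x+1+\tau+\tau^2-\binom N2\right). \]
The last factor is negative on $[0,\tau]$, since $3\tau^2+2\tau+1\le9.68<\binom N2$. So it has one negative root and one root greater than $\tau$. The five points are therefore real and distinct, and $1<\mu<2$. \hfill$\blacksquare$

\end{document}
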